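\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label=\textup{(\roman*)},leftmargin=*}
\setitemize{leftmargin=*}

\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DL}{DL}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
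\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Degrees of Deligne--Lusztig varieties in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give closed formulas for the Pl\"ucker degrees of all unitary and linear Deligne--Lusztig varieties in Grassmannians, and of all Deligne--Lusztig varieties in Lagrangian and maximal orthogonal Grassmannians. They contain the product formulas of Li and Nakayama. For the closed unitary strata we determine exactly when a product formula exists. We also prove Li's tableau identity by a bijection.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Degrees of unitary Deligne--Lusztig varieties}\label{sec:intro1}
Fix a prime power $q$ and a nondegenerate hermitian space $V$ of dimension $n$ over $\FF_{q^2}$. Write $n=2d+r$ with $d,r\ge0$, and put
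\[
\DL_d(V)=\{U\in\Gr_{n-d}(V): U^\perp\subseteq U\}
\]
(see \S\ref{sec:DL}). This is a smooth projective variety of dimension $dr$, the closed Deligne--Lusztig stratum of $\Gr_{n-d}(V)$ for the unitary group of $V$. Passing to annihilators identifies it with the Fano scheme of $(d-1)$-planes on the Fermat hypersurface of degree $q+1$ in $\mathbb{P}^{n-1}$.

All degrees below are taken in the Pl\"ucker embedding. The case $r=1$ occurs in the supersingular locus of unitary Shimura varieties, and for it Li \cite[Theorem 1.1]{Li} proved
\begin{equation}\label{eq:Li}
\deg\DL_d(V)=\prod_{i=1}^d\frac{1-q^{2i}}{1-q},
\end{equation}
using special cycles and the Tate conjecture for $\DL_d(V)$. The cases $r=0$ and $d=1$ are classical. Cheng \cite[\S1]{Cheng} expressed the degree in general as a coefficient of a polynomial in $d$ variables, and obtained closed formulas for $d=2$ and for $r\le1$.

Our first result evaluates the degree for every $n$ and $d$. For a finite set $I$ of nonnegative integers put
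\[
\|I\|=\sum_{i\in I}i-\binom{|I|}{2},\qquad
w(I)=\frac{\prod_{i,j\in I,\ i>j}(i-j)}{\prod_{i\in I}i!}.
\]
Write $\bar i=n-1-i$ and $\bar I=\{\bar i: i\in I\}$. Let $\cM_d$ be the set of $d$-element subsets of $\{i:0\le i<\bar i\}$. For $M\in\cM_d$ put
\[
J(M)=\{0,\ldots,n-1\}\setminus(M\cup\bar M),\qquad
\pi(M)=(-q)^{\|M\|}\prod_{i\in M}\bigl(1-(-q)^{n-1-2i}\bigr).
\]

\begin{theorem}\label{thm:A}
Let $n=2d+r$ and $N=dr$. Then
\begin{align}
\deg\DL_d(V)&=\frac{N!}{(1-q)^N}\sum_{M\in\cM_d}w(J(M))\,\pi(M)\label{eq:sum}\\
&=\frac{N!}{4^{d(d-1)}(-q)^{\binom d2}(1-q)^N}
\det\left(\sum_{k=0}^{n-1}\frac{(n-1-2k)^{2i+2j+1}(-q)^k}{k!\,(n-1-k)!}\right)_{0\le i,j<d}.\label{eq:hankel}
\end{align}
\end{theorem}

\begin{remark}
The sum \eqref{eq:sum} has $\binom{\lfloor n/2\rfloor}{d}$ terms. For $r=1$ its only term is \eqref{eq:Li}. For $r=2$ it reads
\begin{equation}\label{eq:r2}
\deg\DL_d(V)=\frac{\prod_{i=0}^d(1+q^{2i+1})}{(1-q)^{2d}}\sum_{j=0}^d\frac{2j+1}{d+j+1}\binom{2d}{d-j}\frac{(-q)^j}{1+q^{2j+1}}.
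\end{equation}
For $(n,d)=(8,3)$ this equals $(1+q)^3(5+6q+14q^2+11q^3+14q^4+6q^5+5q^6)$.
\end{remark}

The degree of $\DL_d(V)$ is a polynomial $D_{d,r}(q)\in\ZZ[q]$ with nonzero constant term. One might hope that it is always a product like \eqref{eq:Li}. The next result shows that this almost never happens.

\begin{theorem}\label{thm:B}
The polynomial $D_{d,r}(q)$ is a constant times a product of cyclotomic polynomials if and only if $d\le1$, or $r\le1$, or $(d,r)=(2,4)$. In the last case it is $14(1+q)^2(1+q+q^2)$.
\end{theorem}

We prove Theorems \ref{thm:A} and \ref{thm:B} in \S\ref{sec:proofA} and \S\ref{sec:proofB}. As in \cite{Li}, we compare the Pl\"ucker class with the first Chern class of the bundle $U/U^\perp$, which now has rank $r$. A product formula does survive for all $r$ at the level of this bundle: each of its Schur numbers is either $0$ or one of the products $\pi(M)$ (Proposition \ref{prop:schur}). The proof needs neither special cycles nor the Tate conjecture.

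\subsection{Schubert calculus, other types, and combinatorics}
Li asked in \cite[\S1.1]{Li} for degree formulas for more general Deligne--Lusztig varieties, and named the families of types ${}^2D$, $B$ and $C$ in \cite[\S3]{HLZ}. Nakayama \cite{Nak} settled the family ${}^2D$ when $q$ is an odd prime. The classes of Deligne--Lusztig varieties are known in terms of Schubert calculus (\cite{Kim}, see also \cite{HP} and \cite[Theorem 1.3]{Li}). This writes each degree as a sum of intersection numbers of Schubert classes, and the problem is to evaluate the sum. We do this for the closure of every stratum in the three settings below.

Let $F$ denote the $q$-Frobenius of a space over $\FF_q$. All forms are nondegenerate, and $1/j!=0$ for $j<0$.

\begin{theorem}\label{thm:C}
In each of the following cases the reduced variety $X$ has pure dimension $N$, and its degree is as stated.
\begin{enumerate}
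\item \emph{(Unitary.)} Let $V$ be hermitian of dimension $n=2h+a+b$, with $h,a,b\ge0$. Let
\[
X=\{U\in\Gr_{h+a}(V):\dim U\cap U^\perp\ge h\},\qquad N=h(a+b)+ab.
\]
Define row vectors of length $a+b$ by
\[
\varphi_j=\Bigl(\frac{q^j}{j!},\frac{q^{j-1}}{(j-1)!},\ldots,\frac{q^{j-b+1}}{(j-b+1)!},\ \frac1{j!},\frac1{(j-1)!},\ldots,\frac1{(j-a+1)!}\Bigr).
\]
Then
\begin{align}
\deg X&=\frac{N!}{q^{bh}(1-q)^N}\sum_{M\in\cM_h}\det(\varphi_j)_{j\in J(M)}\,\pi(M)\label{eq:Usum}\\
&=\frac{N!}{q^{bh+\binom h2}(q-1)^N}\,\Bigl|\Pf(\Omega)\prod_{0\le i<\bar i}\bigl((-q)^i-(-q)^{\bar i}\bigr)\Bigr|.\label{eq:UPf}
\end{align}
Here the rows $\varphi_j$ are listed in increasing order of $j$, and $\Omega$ is the alternating matrix
\[
\sum_{0\le i<\bar i}\frac{\varphi_i^T\varphi_{\bar i}-\varphi_{\bar i}^T\varphi_i}{(-q)^i-(-q)^{\bar i}},
\]
bordered for odd $n$ by the column $\varphi_{(n-1)/2}^T$ and the row $-\varphi_{(n-1)/2}$.

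\item \emph{(Linear.)} Let $V=\FF_q^n$ and $0\le a\le\min(m,n-m)$. Let
\[
X=\{U\in\Gr_m(V):\dim U/(U\cap FU)\le a\},\qquad N=a(n-a).
\]
Then $\deg X$ is the coefficient of $z^{m-a}$ in
\[
\frac{(-1)^{a(m-a)+\binom a2}N!}{q^{\binom m2}(1-q)^N}\prod_{k=0}^{n-1}(1+zq^k)\cdot
\det\left(\sum_{k=0}^{n-1}\frac{k^{i+j}(-q)^k}{k!\,(n-1-k)!\,(1+zq^k)}\right)_{0\le i,j<a}.
\]

\item \emph{(Symplectic and orthogonal.)} Let $0\le a\le n$. Write $a=2s+\delta$ with $\delta\in\{0,1\}$, and put $\epsilon=(-1)^a$. Let $V$ be one of the following spaces over $\FF_q$:
\begin{itemize}
\item a symplectic space of dimension $2n$;
\item a quadratic space of dimension $2n+1$;
\item a quadratic space of dimension $2n+2$, split for even $a$ and nonsplit for odd $a$.
\end{itemize}
Let $Y$ be a connected component of the variety of maximal isotropic subspaces of $V\otimes\overline{\FF}_q$, and let
\[
X=\{U\in Y:\dim U/(U\cap FU)\le a\},\qquad N=a(2n+1-a)/2.
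\]
Then $\deg X=2^{N-a}T$ in the symplectic case and $\deg X=2^NT$ in the quadratic cases, where
\[
T=\frac{N!\prod_{k=1}^n(1+\epsilon q^k)}{(n!)^\delta(1-q)^N}
\det\left(\sum_{k=1}^n\frac{2(-1)^{k+a+1}k^{2i+2j+2\delta+1}}{(n-k)!\,(n+k)!}\cdot\frac{1-\epsilon q^k}{1+\epsilon q^k}\right)_{0\le i,j<s}.
\]
\end{enumerate}
\end{theorem}

The three families named by Li are the case $a=1$ of (iii), in which the determinant is empty. We therefore obtain the following, which contains Nakayama's theorem.

\begin{corollary}\label{cor:BC}
For $a=1$ and every $q$, the variety $X$ of Theorem \ref{thm:C} \textup{(iii)} has degree
\[
2^{n-1}\prod_{k=1}^n\frac{1-q^k}{1-q}\quad\text{in type }C_n,\qquad
2^{n}\prod_{k=1}^n\frac{1-q^k}{1-q}\quad\text{in types }B_n\text{ and }{}^2D_{n+1}.
\]
\end{corollary}

We prove Theorem \ref{thm:C} in \S\ref{sec:proofC1} and \S\ref{sec:proofC2}, by writing the degree as a trace on an exterior algebra. We do not treat nonmaximal isotropic Grassmannians, other flag varieties, or exceptional groups.

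Comparing \eqref{eq:Li} with Schubert calculus, Li deduced that the two sets in the next theorem have the same size \cite[Corollary 1.4]{Li}, and asked for a direct combinatorial proof. We give one in \S\ref{sec:proofD}.

\begin{theorem}\label{thm:D}
For $d\ge1$ and $l\ge0$ there is an explicit bijection between
\begin{itemize}
\item the pairs consisting of a partition $c$ of $l$ inside the $d\times d$ square and a standard Young tableau of skew shape $(d,c_1',\ldots,c_d')/c$, and
\item the integer tuples $(l_1,\ldots,l_d)$ with sum $l$ and $0\le l_i\le 2i-1$.
\end{itemize}
\end{theorem}

\subsection{Notation}
Varieties are considered over $\overline{\FF}_q$, Chow rings have rational coefficients, and $\int$ is the degree of a zero-cycle. Empty products, determinants and Pfaffians equal $1$. We put $t=-q$.

The conjugate of a partition $\lambda$ is $\lambda'$. To a set $I=\{i_1>\cdots>i_m\}$ of nonnegative integers we attach the partition $\lambda(I)=(i_1-m+1,\ldots,i_m)$, of size $\|I\|$. The $m$-element subsets of $\{0,\ldots,n-1\}$ correspond to the partitions inside the $m\times(n-m)$ rectangle. Write $I^c$ for the complement of $I$ in $\{0,\ldots,n-1\}$, and $f^\lambda$ for the number of standard tableaux of shape $\lambda$. Then (\cite[Chapter I, \S1 and \S7]{Mac})
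\begin{equation}\label{eq:frob}
\lambda(I)'=\lambda(\overline{I^c}),\qquad f^{\lambda(I)}=\|I\|!\,w(I).
\end{equation}
We also use the following case of the Cauchy--Binet formula:
\begin{equation}\label{eq:heine}
\det\Bigl(\sum_kc_ky_k^{i+j}\Bigr)_{0\le i,j<s}=\sum_{|K|=s}\ \prod_{k\in K}c_k\prod_{k,l\in K,\ k<l}(y_k-y_l)^2.
\end{equation}

\section{Degrees of closed unitary Deligne--Lusztig varieties}

\subsection{Deligne--Lusztig varieties and their classes}\label{sec:DL}
For an $\FF_{q^2}$-scheme $S$, extend the hermitian form to $V\otimes\mathcal{O}_S$ so that it is linear in the first variable and $q$-linear in the second. The left orthogonal of a subbundle $U$ satisfies
\begin{equation}\label{eq:perp}
U^\perp\simeq\bigl(\Fr^*(V\otimes\mathcal{O}_S/U)\bigr)^*,
\end{equation}
where $\Fr$ is the absolute $q$-Frobenius. Thus $U\mapsto U^\perp$ is a morphism $\Gr_m(V)\to\Gr_{n-m}(V)$. Its differential is zero, as is that of $U\mapsto FU$ for a space over $\FF_q$. The following standard lemma therefore applies to all our varieties, which are nonempty by Lang's theorem.

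\begin{lemma}\label{lem:class}
Let $Y,Y'$ be flag varieties of a connected reductive group $G$, and let $\phi:Y\to Y'$ have zero differential. Let $O\subseteq Y\times Y'$ be a $G$-orbit of codimension $c$, with closure $Z$. Then the scheme $(\id,\phi)^{-1}(O)$ is smooth of pure codimension $c$ and is dense in $X=(\id,\phi)^{-1}(Z)_{\mathrm{red}}$. Moreover $[X]=(\id,\phi)^*[Z]$.
\end{lemma}

\begin{proof}
The differential of $(\id,\phi)$ has image $TY\oplus0$, and every orbit is smooth over $Y'$. So $(\id,\phi)$ is transverse to every orbit. Each component of $X$ has codimension at most $c$, because $Y\times Y'$ is smooth. The preimages of the finitely many orbits in $Z\setminus O$ have larger codimension, and this proves density. Hence the intersection is proper and generically transverse, and every component has multiplicity one.
\end{proof}

Let $\cU$ and $\cQ$ be the tautological subbundle and quotient bundle on $\Gr_{n-d}(V)$, and let $x_1,\ldots,x_d$ be the Chern roots of $\cQ$. The Pl\"ucker class is $\sigma_1=x_1+\cdots+x_d$. By \eqref{eq:perp}, the Chern roots of $\cU^\perp$ are $tx_1,\ldots,tx_d$. The variety $\DL_d(V)$ is the zero scheme of $\cU^\perp\to\cQ$, and it is smooth of codimension $d^2$ by Lemma \ref{lem:class}. Therefore
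\begin{equation}\label{eq:class}
[\DL_d(V)]=\prod_{i,j=1}^d(x_i-tx_j).
\end{equation}
In particular $D_{d,r}\in\ZZ[q]$ and $q^{d^2}D_{d,r}(1/q)=D_{d,r}(q)$.

\subsection{Chern numbers of the special bundle}

\begin{definition}
The \emph{special bundle} on $\DL_d(V)$ is the rank $r$ bundle $\cE=\cU/\cU^\perp$. We write $s_\lambda(\cE^*)$ for the Schur polynomial $s_\lambda$ evaluated at the Chern roots of $\cE^*$.
\end{definition}

Put $z=(z_1,\ldots,z_{2d})=(x_1,tx_1,\ldots,x_d,tx_d)$. The filtration $\cU^\perp\subseteq\cU\subseteq V\otimes\mathcal{O}$ gives $c(\cE^*)=\prod_j(1-z_j)^{-1}$. By the two Jacobi--Trudi identities,
\begin{equation}\label{eq:E}
s_\lambda(\cE^*)=s_{\lambda'}(z),\qquad\text{and in particular}\quad c_1(\cE^*)=(1-q)\sigma_1.
\end{equation}

For $r=1$ the next result is \cite[Proposition 2.12]{Li}. Our proof expands an alternant along pairs of columns. This device goes back to de Bruijn \cite{dB}; see \cite{ITZ} for a $q$-analogue.

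\begin{proposition}\label{prop:schur}
For every partition $\lambda$ of $dr$,
\[
\int_{\DL_d(V)}s_\lambda(\cE^*)=
\begin{cases}
\pi(M),&\lambda=\lambda(J(M))\text{ with }M\in\cM_d,\\
0,&\text{otherwise}.
\end{cases}
\]
\end{proposition}

\begin{proof}
By \eqref{eq:E}, the class vanishes unless $\lambda$ has at most $r$ rows and at most $2d$ columns. So let $\lambda=\lambda(J)$ with $J\subseteq\{0,\ldots,n-1\}$ and $|J|=r$. Then $\lambda'=\lambda(L)$, where $L=\overline{J^c}=\{l_1>\cdots>l_{2d}\}$.

Write $\Delta(x)=\prod_{i<j}(x_i-x_j)$, and let $\langle P\rangle$ be the coefficient of $(x_1\cdots x_d)^{n-1}$ in $P$. For a symmetric polynomial $P$ we have
\[
\int_{\Gr_{n-d}(V)}P(x)=\frac{(-1)^{\binom d2}}{d!}\langle\Delta(x)^2P(x)\rangle.
\]
Indeed, both sides are $1$ on $s_{((n-d)^d)}$ and $0$ on every other Schur polynomial. Next,
\[
\Delta(z)=\prod_i(x_i-tx_i)\prod_{i<j}t(x_i-x_j)^2(x_i-tx_j)(tx_i-x_j)
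=(-t)^{\binom d2}\Delta(x)^2\prod_{i,j}(x_i-tx_j).
\]
Combining these two identities with \eqref{eq:class} and \eqref{eq:E}, we find
\[
\int_{\DL_d(V)}s_\lambda(\cE^*)=\frac{t^{-\binom d2}}{d!}\langle\Delta(z)s_{\lambda'}(z)\rangle
=\frac{t^{-\binom d2}}{d!}\bigl\langle\det(z_j^{l_i})\bigr\rangle.
\]
Expand the determinant along the $d$ pairs of columns $(x_k,tx_k)$. The $2\times2$ minor in the rows with exponents $u>v$ is $(t^v-t^u)x_k^{u+v}$. So a term contributes only if it splits $L$ into pairs with sum $n-1$. Such a splitting exists exactly when $L=M\cup\bar M$ with $M\in\cM_d$, that is, when $J=J(M)$.

In that case the splitting is the nested one, which pairs $l_i$ with $l_{2d+1-i}$. Its sign is $+1$ for each of the $d!$ orderings of the pairs. The integral is therefore $t^{-\binom d2}\prod_{i\in M}(t^i-t^{\bar i})=\pi(M)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:proofA}
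By \eqref{eq:E}, on $\DL_d(V)$ we have
\[
(1-q)^N\sigma_1^N=c_1(\cE^*)^N=\sum_{|\lambda|=N}f^\lambda s_\lambda(\cE^*).
\]
So \eqref{eq:sum} follows from Proposition \ref{prop:schur} and \eqref{eq:frob}.

Since $f^\lambda=f^{\lambda'}$, we have $w(J(M))=w(M\cup\bar M)$. Put $y_k=n-1-2k$. For $k<l$ in $M$, the four distances between $\{k,\bar k\}$ and $\{l,\bar l\}$ have product $(y_k^2-y_l^2)^2/16$. Hence
\[
w(J(M))\pi(M)=4^{-d(d-1)}t^{-\binom d2}\prod_{k\in M}\frac{y_k(t^k-t^{\bar k})}{k!\,\bar k!}\prod_{k,l\in M,\ k<l}(y_k^2-y_l^2)^2.
\]
Sum over $M$ using \eqref{eq:heine}. Since $y_{\bar k}=-y_k$, the result is \eqref{eq:hankel}. \qed

\subsection{Proof of Theorem \ref{thm:B}}\label{sec:proofB}
Write $D=D_{d,r}$. Theorem \ref{thm:A} holds for all prime powers, so it is an identity of rational functions in $q$.

\begin{lemma}\label{lem:R}
We have $D(0)=f^{(d^r)}$. The polynomial $D$ is divisible by $(1+q)^d$, and
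\[
R:=\left.\frac{D(q)}{D(0)(1+q)^d}\right|_{q=-1}=\prod_{l=1}^{d-1}\rho_l(r),\qquad
\rho_l(r)=\frac{(2l+1)!\,(r+l)!}{l!\,(r+2l)!}.
\]
\end{lemma}

\begin{proof}
At $q=0$ only $M=\{0,\ldots,d-1\}$ contributes to \eqref{eq:sum}. This gives
\[
D(0)=f^{(d^r)}=N!\prod_{l=0}^{d-1}\frac{l!}{(r+l)!}.
\]
Let $\mu_j$ be the $j$-th moment of a sum of $n-1$ independent uniform signs. The $(i,j)$ entry of the matrix in \eqref{eq:hankel} vanishes at $q=-1$, by the symmetry $k\mapsto\bar k$. Its derivative there is
\[
-\sum_k\frac{k\,y_k^{2i+2j+1}}{k!\,\bar k!}=\frac12\sum_k\frac{y_k^{2i+2j+2}}{k!\,\bar k!}=\frac{2^{n-2}}{(n-1)!}\,\mu_{2i+2j+2}.
\]
The monic orthogonal polynomials for these moments are the symmetric Krawtchouk polynomials. The one of degree $k$ has the parity of $k$ and has squared norm $k!\,(n-1)!/(n-1-k)!$ (\cite[\S2.82]{Sze}). The matrix $(\mu_{2i+2j+2})$ is the Gram matrix of $y,y^3,\ldots,y^{2d-1}$, so its determinant is the product of these squared norms for $k=1,3,\ldots,2d-1$. The powers of $2$ in \eqref{eq:hankel} cancel, and we obtain
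\[
\lim_{q\to-1}\frac{D(q)}{(1+q)^d}=N!\prod_{l=0}^{d-1}\frac{(2l+1)!}{(r+2l)!}.
\]
Divide by $D(0)$ and note that $\rho_0(r)=1$.
\end{proof}

For $d\le1$ we have $D=(1+q)^d$, and for $r\le1$ the sum \eqref{eq:sum} has one term. For $(d,r)=(2,4)$, the polynomial $D$ is palindromic of degree $4$ and divisible by $(1+q)^2$, with $D(0)=14$ and $R=1$. This forces $D=14(1+q)^2(1+q+q^2)$.

Conversely, let $d,r\ge2$ and suppose that $D$ is a constant times a product of cyclotomic polynomials. Then $D/D(0)\in\ZZ[q]$, so $R$ is a positive integer. There are four cases.
\begin{enumerate}
\item Let $r=2$. By \eqref{eq:r2}, the coefficient of $q$ in $D/D(0)$ is $2d-3d/(d+2)$. So $d+2$ divides $6$, and $d=4$. But then $R=15/2$.

\item Let $3\le r<d$. Write
\[
\rho_l(r)=\frac{(l+1)(l+2)\cdots(l+r)}{(2l+2)(2l+3)\cdots(2l+r)}.
\]
In the resulting expression for $R$, every factor of the numerator is less than $u=d+r$, while every integer in $[4,u+d-2]$ occurs in the denominator. Here $u\ge7$ and $d-2\ge\lfloor u/2\rfloor-1$. The interval $[u,u+\lfloor u/2\rfloor-1]$ contains a prime. For $7\le u\le24$ this is seen by inspection, and for $u\ge25$ there is a prime between $u$ and $6u/5$ by Nagura's theorem \cite{Nag}. Thus $R\notin\ZZ$.

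\item Let $r\ge\max(d,5)$. For $l\ge1$, the number $\rho_l(r)$ decreases as $r$ grows. For $l=1,2,3,4$ the values of $\rho_l(5)$ are $6/7$, $5/6$, $28/33$, $126/143$. Moreover
\[
\frac{\rho_{l+1}(l+2)}{\rho_l(l+1)}=\frac{4(2l+3)^2}{3(3l+2)(3l+4)}<1\qquad(l\ge1),
\]
so $\rho_l(l+1)<1$ for all $l\ge4$. Every factor of $R$ is therefore less than $1$, and $R\notin\ZZ$.

\item The remaining pairs $(d,r)$ are $(2,3)$, $(3,3)$, $(2,4)$, $(3,4)$, $(4,4)$. The values of $R$ are $6/5$, $12/7$, $1$, $15/14$, $5/4$.
\end{enumerate}
Only $(2,4)$ survives. \qed

\section{Schubert calculus}

\subsection{The degree as a trace}
Keep the setting of Lemma \ref{lem:class}, and let $N=\dim X$. Suppose that $\eta$ and $\eta'$ are divisor classes on $Y$ and $Y'$ with $\phi^*\eta'=q\eta$. Let $e$ denote multiplication by $\eta$ on $\Ch^*(Y)$, and also multiplication by $\eta'$ on $\Ch^*(Y')$. Write $[Z]=\sum_i\alpha_i\times\beta_i$, and define
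\[
C:\Ch^*(Y)\to\Ch^*(Y'),\qquad C(\alpha)=\sum_i\Bigl(\int_Y\alpha\alpha_i\Bigr)\beta_i.
\]
For an operator $S$ put $\ad(S)=eS-Se$. The next lemma plays the role of the identity $c_1(\cE^*)=(1-q)\sigma_1$.

\begin{lemma}\label{lem:trace}
We have $\int_Y\eta^N[X]=(q-1)^{-N}\Tr\bigl(\phi^*\ad^N(C)\bigr)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:class}, the left side is $\sum_i\int\eta^N\alpha_i\phi^*\beta_i=\Tr(\phi^*Ce^N)$. Since $\phi^*e=qe\phi^*$, cyclicity of the trace gives
\[
\Tr(\phi^*\ad(S)e^k)=(q-1)\Tr(\phi^*Se^{k+1})
\]
for every $S:\Ch^*(Y)\to\Ch^*(Y')$ and $k\ge0$. Apply this $N$ times.
\end{proof}

\subsection{Reminder on Schubert calculus and exterior algebras}
We use the well-known exterior algebra model of Schubert calculus (cf.\ \cite{Gat,GM}). In the exterior algebra on a basis $(v_i)$, put $v_I=v_{i_1}\wedge\cdots\wedge v_{i_m}$ for $I=\{i_1>\cdots>i_m\}$. Let $\psi_i$ be left multiplication by $v_i$, and let $\psi_i^*$ be the dual left contraction. These operators anticommute, except that $\psi_i\psi_i^*+\psi_i^*\psi_i=1$.

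Take the basis $v_0,\ldots,v_{n-1}$, and identify $\Ch^*(\Gr_m(V))$ with $\wedge^m\QQ^n$ by sending the Schubert class $\sigma_{\lambda(I)}$ to $v_I$. By Pieri's formula, multiplication by $\sigma_1$ becomes the derivation $e=\sum_{i=0}^{n-2}\psi_{i+1}\psi_i^*$. Define
\[
R_I(v)=v\wedge v_I,\qquad L_I=\psi_{i_m}^*\cdots\psi_{i_1}^*.
\]
Thus $L_I(v_I\wedge v_M)=v_M$ when $M\cap I=\varnothing$.

Let $m=h+a$ and $m'=h+b$, and suppose that $g=n-h-a-b\ge0$. Consider the orbit closure
\[
Z=\{(U,U')\in\Gr_m(V)\times\Gr_{m'}(V):\dim U\cap U'\ge h\},
\]
which has codimension $hg$.

\begin{proposition}\label{prop:ad}
The operator $C$ attached to $Z$ satisfies
\[
\ad^N(C)=N!\sum_{A,B}(-1)^{\|A\|}w(A)w(B)\,R_BL_{\bar A},
\]
where $A,B\subseteq\{0,\ldots,n-1\}$ run over the sets with $|A|=a$, $|B|=b$ and $\|A\|+\|B\|=N$.
\end{proposition}

\begin{proof}
Apply the Thom--Porteous formula \cite[Theorem 14.4]{Ful} to $\cU'\to\cQ$, noting that $c(\cQ-\cU')=c(\cQ)c(\cQ')$. Together with the coproduct formula for a rectangular Schur function, it gives
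\[
[Z]=\det\bigl(c_{g+j-i}(\cQ\oplus\cQ')\bigr)_{1\le i,j\le h}=\sum_c\sigma_{\widehat c}\times\sigma_c.
\]
Here $c$ runs over the partitions inside the $h\times g$ rectangle, and $\widehat c=(g-c_h,\ldots,g-c_1)$.

Put $A_0=\{0,\ldots,a-1\}$, $B_0=\{0,\ldots,b-1\}$ and $M=\{c_i+m'-i:1\le i\le h\}$. As $c$ varies, $M$ runs over the $h$-element sets disjoint from $\bar A_0\cup B_0$. The Schubert class dual to $\sigma_{\widehat c}$ is $v_{\bar A_0}\wedge v_M$, and $\sigma_c=v_M\wedge v_{B_0}$. Hence $C=R_{B_0}L_{\bar A_0}$.

Write $I\to I^+$ if $I^+\subseteq\{0,\ldots,n-1\}$ is obtained from $I$ by replacing an element $i$ with $i+1\notin I$. This adds one box to $\lambda(I)$. Since $e$ is a derivation and $\ad(\psi_i^*)=-\psi_{i-1}^*$ (with $\psi_{-1}^*=0$), we have
\[
\ad(R_B)=\sum_{B\to B^+}R_{B^+},\qquad \ad(L_{\bar A})=-\sum_{A\to A^+}L_{\overline{A^+}}.
\]
By the Leibniz rule, $\ad^N(C)$ is the sum of the terms $(-1)^{\|A\|}\binom{N}{\|A\|}f^{\lambda(A)}f^{\lambda(B)}R_BL_{\bar A}$. Now use \eqref{eq:frob}.
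\end{proof}

\subsection{Proof of Theorem \ref{thm:C} (i) and (ii)}\label{sec:proofC1}

(i) Take $m'=n-m$, so that $g=h$, and let $\phi(U)=U^\perp$. Put $r=a+b$. By Lemma \ref{lem:class}, $X$ has pure dimension $mm'-h^2=N$. By \eqref{eq:perp} we have $\phi^*\sigma_\lambda=q^{|\lambda|}\sigma_{\lambda'}$, that is,
\[
\phi^*v_I=q^{\|I\|}v_{\overline{I^c}}.
\]

We compute $\Tr(\phi^*R_BL_{\bar A})$. The basis vectors not killed by $R_BL_{\bar A}$ are the $v_{\bar A\cup P}$, where $P$ has $h$ elements and is disjoint from $\bar A\cup B$. Reordering the wedge products gives
\[
R_BL_{\bar A}v_{\bar A\cup P}=\prod_{i\in P}(-1)^{\kappa(i)}\cdot v_{P\cup B},\qquad
\kappa(i)=\#\{x\in A:x>\bar i\}+\#\{y\in B:y>i\}.
\]
This vector contributes to the trace exactly when $(P\cup B)^c=A\cup\bar P$, that is, when
\[
\{0,\ldots,n-1\}=A\sqcup B\sqcup P\sqcup\bar P.
\]
So the trace vanishes unless $A\sqcup B=J(M)$ for some $M\in\cM_h$. In that case $\|A\|+\|B\|=N$ holds automatically, and $P$ chooses one element from each pair $\{i,\bar i\}$ with $i\in M$.

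Modulo $2$, the sum $\kappa(i)+\kappa(\bar i)$ is the number of elements of $J(M)$ between $i$ and $\bar i$. By symmetry this number is congruent to $n$, whereas $\bar i-i\equiv n-1$. Also $\|P\cup B\|=\|P\|+\|B\|-bh$. Summing over $P$, we get
\[
\Tr(\phi^*R_BL_{\bar A})=(-1)^{\sum_{i\in M}\kappa(i)}\,q^{\|M\|+\|B\|-bh}\prod_{i\in M}(1-t^{\bar i-i}).
\]

To simplify the sign, let $\iota(A,B)$ be the number of pairs $(x,y)\in A\times B$ with $x<y$. The integer $\|A\|$ counts the pairs $x>y$ with $x\in A$ and $y\in A^c$, so
\[
\|A\|=ab-\iota(A,B)+\sum_{i\in M}\bigl(\#\{x\in A:x>i\}+\#\{x\in A:x>\bar i\}\bigr).
\]
In the same way $\sum_{i\in M}\#\{j\in J(M):j>i\}=hr-\|M\|$. Hence
\[
\|A\|+\sum_{i\in M}\kappa(i)\equiv N+\iota(A,B)+\|M\|\pmod 2.
\]
Lemma \ref{lem:trace} and Proposition \ref{prop:ad} now give
\[
\deg X=\frac{N!}{q^{bh}(1-q)^N}\sum_{M\in\cM_h}\pi(M)\sum_{A\sqcup B=J(M)}(-1)^{\iota(A,B)}q^{\|B\|}w(B)w(A).
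\]
By Vandermonde's formula, $w(I)=\det(1/(j-k)!)_{j\in I,\,0\le k<|I|}$. So the inner sum is the Laplace expansion of $\det(\varphi_j)_{j\in J(M)}$ along its first $b$ columns. This proves \eqref{eq:Usum}.

The passage to \eqref{eq:UPf} is a case of the minor summation formula \cite{IW}, and can be seen directly. The matrix $\Omega$ represents the bivector $\sum_{i<\bar i}(t^i-t^{\bar i})^{-1}\varphi_i\wedge\varphi_{\bar i}$. For odd $n$ one adds to it the wedge product of $\varphi_{(n-1)/2}$ with a new basis vector. Taking the top divided power gives
\[
\Pf(\Omega)=\pm\sum_{M\in\cM_h}\det(\varphi_j)_{j\in J(M)}\prod_{0\le i<\bar i,\ i\notin M}(t^i-t^{\bar i})^{-1},
\]
with a sign depending only on $r$. Since $\pi(M)=t^{-\binom h2}\prod_{i\in M}(t^i-t^{\bar i})$ and $\deg X>0$, we obtain \eqref{eq:UPf}.

\medskip
(ii) Take $m'=m$, $b=a$, $h=m-a$ and $\phi=F$. Then $X$ has pure dimension $m(n-m)-hg=N$, and $\phi^*v_I=q^{\|I\|}v_I$. The operator $R_BL_{\bar A}$ has zero diagonal unless $\bar A=B$, and in that case $\|A\|+\|B\|=N$. The operator $R_BL_B$ multiplies $v_I$ by $(-1)^{ah}$ if $I\supseteq B$, and kills $v_I$ otherwise. So Lemma \ref{lem:trace} and Proposition \ref{prop:ad} give
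\[
\deg X=\frac{(-1)^{ah}N!}{(1-q)^N}\sum_{|B|=a}(-1)^{\|B\|}w(B)w(\bar B)\sum_{I\supseteq B,\ |I|=m}q^{\|I\|}.
\]
The term indexed by $B$ is the coefficient of $z^h$ in
\[
(-1)^{\binom a2}q^{-\binom m2}\prod_{k=0}^{n-1}(1+zq^k)\prod_{k\in B}\frac{(-q)^k}{k!\,\bar k!\,(1+zq^k)}\prod_{k,l\in B,\ k<l}(k-l)^2.
\]
Summing over $B$ by \eqref{eq:heine} finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:C} (iii)}\label{sec:proofC2}
Put $h=n-a$, $\phi=F$ and $Y'=F(Y)$. Let $Z\subseteq Y\times Y'$ be the orbit closure defined by $\dim U/(U\cap U')\le a$. For $I\subseteq\{1,\ldots,n\}$, regarded as a strict partition, put $\Sigma I=\sum_{i\in I}i$. Let $\tau_I=\widetilde P_I(\cU^*)$ be the Pragacz--Ratajski class. It is a universal polynomial of degree $\Sigma I$ in the Chern classes of $\cU$. Hence $F^*\tau_I=q^{\Sigma I}\tau_I$. The Pl\"ucker class is $2\tau_1$.

In the quadratic cases we use the following facts.
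\begin{itemize}
\item The $\tau_I$ are the Schubert basis, and the class dual to $\tau_I$ is $\tau_{\{1,\ldots,n\}\setminus I}$ (\cite[\S2]{PR}).
\item The product $\tau_1\tau_I$ is the sum of the $\tau_{I^+}$, where $I^+\subseteq\{1,\ldots,n\}$ is obtained from $I$ by replacing an element $i$ with $i+1\notin I$, or by adjoining $1\notin I$ (\cite{HB}).
\item We have $[Z]=\sum_{I\subseteq\{1,\ldots,h\}}\tau_{\{1,\ldots,h\}\setminus I}\times\tau_I$ (\cite[Theorems 9.5 and 9.6]{PR}).
\end{itemize}
These facts remain valid in characteristic $2$. Indeed, the Chow ring of $G/B$, with its Schubert basis and the Chern classes of line bundles, depends only on the root datum \cite{Dem}. The same is true of the class of the orbit closure of relative position $y$ in $(G/B)^2$. As a correspondence, it sends the Schubert variety indexed by $x$ to the one indexed by $xy$ if the lengths add, and to zero otherwise.

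In the symplectic case the Schubert classes are $2^{|I|}\tau_I$. The second fact is unchanged, the intersection pairing is multiplied by $2^{-n}$, and the formula for $[Z]$ is multiplied by $2^h$ (\cite[Theorem 9.1]{PR}). So $C$ is multiplied by $2^{-a}$. In all cases $X$ has pure dimension $\binom{n+1}2-\binom{h+1}2=N$. It remains to prove that $\int\tau_1^N[X]=T$ in the quadratic cases.

Identify $\tau_I$ with $v_I$ in the exterior algebra on $v_1,\ldots,v_n$. Let $\gamma_k$ act on $v_I$ by $-1$ if $k\in I$ and by $1$ otherwise, and put $\gamma=\gamma_1\cdots\gamma_n$. With $\eta=\tau_1$, the three facts say that
\[
e=\psi_1\gamma+\sum_{i=1}^{n-1}\psi_{i+1}\psi_i^*,\qquad C=\psi_{h+1}^*\cdots\psi_n^*.
\]
Define
\[
\xi_{-k}=(-1)^k\psi_k^*,\qquad\xi_0=\gamma,\qquad\xi_k=2\psi_k\qquad(1\le k\le n),
\]
and put $\xi_{n+1}=0$. The operators $\xi_i$ and $\xi_j$ anticommute unless $i+j=0$. The anticommutation relations also give
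\[
\ad(\xi_j)=\xi_{j+1}\quad(-n\le j\le n),\qquad \tfrac12[\xi_k,\xi_{-k}]=(-1)^{k+1}\gamma_k\quad(1\le k\le n).
\]
For $J=\{j_1>\cdots>j_a\}\subseteq\{-n,\ldots,n\}$, put
\[
\xi_J=\frac1{a!}\sum_{u\in S_a}\operatorname{sgn}(u)\,\xi_{j_{u(1)}}\cdots\xi_{j_{u(a)}}.
\]
Then $C=(-1)^N\xi_{J_0}$, where $J_0=\{-n,\ldots,-h-1\}$ has sum $-N$. The derivation $\ad$ acts on the $\xi_J$ by adding one box to $\lambda(J+n)$ in all possible ways. Hence
\begin{equation}\label{eq:adC}
\ad^N(C)=(-1)^NN!\sum_{|J|=a,\ \Sigma J=0}w(J+n)\,\xi_J.
\end{equation}

If $j\in J$ and $-j\notin J$, then $\xi_J$ changes whether $|j|$ belongs to $I$, so it has zero diagonal. Otherwise $J$ is the union of $K$, $-K$ and, if $a$ is odd, $\{0\}$, where $K\subseteq\{1,\ldots,n\}$ has $s$ elements. Moving each $\xi_{-k}$ next to $\xi_k$ costs a sign $(-1)^a$. Thus $\xi_J=\gamma^\delta\prod_{k\in K}(-1)^{k+a+1}\gamma_k$, and
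\[
\Tr(F^*\xi_J)=\prod_{k=1}^n(1+\epsilon q^k)\prod_{k\in K}(-1)^{k+a+1}\frac{1-\epsilon q^k}{1+\epsilon q^k}.
\]
For such $J$ we also have
\[
w(J+n)=\frac1{(n!)^\delta}\prod_{k\in K}\frac{2k^{2\delta+1}}{(n-k)!\,(n+k)!}\prod_{k,l\in K,\ k<l}(k^2-l^2)^2.
\]
Insert these two formulas and \eqref{eq:adC} into Lemma \ref{lem:trace}, and sum over $K$ by \eqref{eq:heine}. The result is $T$. \qed

\subsection{Proof of Theorem \ref{thm:D}}\label{sec:proofD}
Here $n=2d+1$ and $\bar j=2d-j$. Write $c=\lambda(I)$, where $I\subseteq\{0,\ldots,2d\}$ has $d+1$ elements and contains $0$. By \eqref{eq:frob}, we have $(d,c_1',\ldots,c_d')=\lambda(\widetilde I)$ with
\begin{equation}\label{eq:tilde}
\widetilde I=\{2d\}\cup\{j:\bar j\notin I\}.
\end{equation}
Place a particle at each site of $I$. A tableau is then a sequence of $d$ moves leading from $I$ to $\widetilde I$. Each move takes a particle from a site $j-1$ to the vacant site $j$, and we say that it crosses edge $j$.

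\smallskip
\emph{Step 1: from tableaux to signed permutations.} The number of moves across edge $j$ is
\[
n_j=|\widetilde I\cap[j,2d]|-|I\cap[j,2d]|=d+1-j+|I\cap[2d+1-j,2d]|-|I\cap[j,2d]|.
\]
So $n_j+n_{2d+1-j}=1$. For $1\le j\le d$, exactly one move crosses edge $j$ or its mirror image $2d+1-j$. Let $\theta_j$ be the number of moves made after it. We obtain $(n_1,\ldots,n_d)\in\{0,1\}^d$ and a permutation $(\theta_1,\ldots,\theta_d)$ of $\{0,\ldots,d-1\}$.

Conversely, any such data prescribe a sequence of edges. There is exactly one set $I\ni0$ for which the moves are legal and end at \eqref{eq:tilde}. To see this, consider each pair of mirror sites separately. At the ends and at the centre the conditions are
\[
2d\in I\iff n_1=1,\qquad d\in I\iff n_d=0.
\]
For $0<j<d$, exactly two moves involve the sites $j$ and $\bar j$.
\begin{itemize}
\item If $(n_j,n_{j+1})=(1,0)$, both sites are entered, and the condition is $j,\bar j\notin I$.
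\item If $(n_j,n_{j+1})=(0,1)$, both sites are left, and the condition is $j,\bar j\in I$.
\item If $n_j=n_{j+1}$, one site is both entered and left. It is occupied at the start and at the end if it is left first, and is vacant at both times otherwise. By \eqref{eq:tilde} the other site must be in the opposite state. So the condition is that $I\cap\{j,\bar j\}$ equals $\{\bar j\}$ if $\theta_j>\theta_{j+1}$, and equals $\{j\}$ otherwise.
\end{itemize}
This set has $d+1$ elements, because $|I|=|\widetilde I|=2d+2-|I|$.

Put $\delta_j=1+|I\cap\{\bar j\}|-|I\cap\{j\}|$ for $0\le j<d$. Then $\delta_0=n_1$. For $j>0$ we have $\delta_j=1$ if $n_j\ne n_{j+1}$. If $n_j=n_{j+1}$, then $\delta_j=2$ when $\theta_j>\theta_{j+1}$, and $\delta_j=0$ otherwise. Moreover
\[
|c|=\binom{d+1}2+\sum_{i\in I}(i-d)=\sum_{j=0}^{d-1}(d-j)\delta_j.
\]
This statistic is a form of the flag major index of Adin and Roichman \cite{AR}. The next step follows their idea of factoring a signed permutation into rotations.

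\smallskip
\emph{Step 2: from signed permutations to tuples.} Let $\mathcal Z_d$ be the set of integer sequences $(z_1,\ldots,z_d)$ whose terms are distinct modulo $d$ and satisfy
\[
0\le z_1<2d,\qquad 0<z_{j+1}-z_j<2d.
\]
Put $z_j=d(\delta_0+\cdots+\delta_{j-1})+\theta_j$. This sequence lies in $\mathcal Z_d$, and $z_j\equiv dn_j+\theta_j\pmod{2d}$. An element of $\mathcal Z_d$ is determined by its residues modulo $2d$. So we have a bijection onto $\mathcal Z_d$, under which
\[
|c|=\sum_j\lfloor z_j/d\rfloor=\frac1d\Bigl(\sum_jz_j-\binom d2\Bigr).
\]
Call this number the weight of the sequence.

Set $l_d=z_1$ and subtract it from every term. This lowers the weight by $l_d$. Discard the first term, which is now $0$. Each remaining term has the form $dy+\theta$ with $y\ge0$ and $1\le\theta\le d-1$; replace it by $(d-1)y+\theta-1$. This replacement is an increasing bijection from the positive nonmultiples of $d$ onto $\ZZ_{\ge0}$. It preserves $y$, and it turns translation by $2d$ into translation by $2(d-1)$. We obtain a bijection
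\[
\mathcal Z_d\longrightarrow\{0,\ldots,2d-1\}\times\mathcal Z_{d-1},
\]
under which the weight is $l_d$ plus the weight of the shorter sequence. Iterating produces $(l_1,\ldots,l_d)$, with sum $|c|$. \qed

\begin{example}
We illustrate Theorem \ref{thm:C} in two cases where the answer is known beforehand.
\begin{itemize}
\item In (i) take $(h,a,b)=(1,1,2)$. Then $X$ is a hypersurface section of degree $1+q$ of $\Gr(2,5)$, which has degree $5$. The sets $M=\{0\}$ and $M=\{1\}$ in \eqref{eq:Usum} give
\[
\frac{120}{q^2(1-q)^5}\left(\frac{q^2(1-q)^2}{12}\,(1-q^4)-\frac{q(1-q^2)^2}{24}\,q(1-q^2)\right)=5(1+q).
\]
\item In (iii) take $V$ symplectic and $n=a=2$. Then $X$ is a quadric threefold. The formula gives
\[
\deg X=2T=2\cdot\frac{2(1-q)(1+q^2)-(1+q)(1-q^2)}{(1-q)^3}=2.
\]
\end{itemize}
\end{example}

\end{document}
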